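\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Lang}{\mathcal L}
\newcommand{\Types}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\mathrm z}
\newcommand{\eff}{\mathsf{effect}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}

\title{Succinct regular abstractions of one-counter languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atig et al.\ showed that every one-counter automaton (OCA) with $n$ states
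over $d$ letters has the same Parikh image as a nondeterministic finite
automaton (NFA) of quasi-polynomial size. Chistikov and Vyalyi proved that
polynomial size is impossible. We show that the quasi-polynomial NFA can be
replaced by a product of small factors: in polynomial time one can compute one
NFA and $O(\log\min(n,d))$ deterministic automata, over the original alphabet,
whose intersection has the required Parikh image. In particular, every OCA has
a Parikh-equivalent two-way NFA of polynomial size. We also show that the
quasi-polynomial bound holds for regular expressions, and that their
worst-case size is $d\cdot n^{\Theta(\min(d,\log n))}$ for all alphabet sizes.
Finally, the worst-case size of an NFA is $\Theta(n^2)$ for the downward
closure and $\Theta(n^3)$ for the upward closure.
\end{abstract}

\section{Introduction}

A \textbf{one-counter automaton} (OCA) is a finite automaton with a single
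counter, which holds a natural number and can be incremented, decremented, and
tested for zero. This weak form of unbounded memory already makes inclusion
and emptiness of intersection undecidable. When an OCA is a component of a
larger system, one therefore often replaces its language $\Lang$ by a regular
language that retains the feature of interest. Three such \textbf{regular
abstractions} are in common use:
\begin{itemize}
\item The \emph{downward closure} $\Lang\da$ consists of the subsequences of
words of $\Lang$.
\item The \emph{upward closure} $\Lang\ua$ consists of the words that have a
subsequence in $\Lang$. Both closures are regular by Higman's
lemma~\cite{Higman}.
\item The \emph{Parikh image} $\psi(\Lang)$ records how often each letter
occurs in each word. If $\Lang$ is context-free, some regular language has the
same image~\cite{Parikh}.
\end{itemize}

For context-free languages, nondeterministic finite automata (NFA) for these
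abstractions need exponential size; see~\cite{EGKL} for the Parikh image.
Atig, Chistikov, Hofman, Narayan Kumar, Saivasan, and Zetzsche~\cite{Atig}
showed that OCA behave much better. For an OCA with $n$ states over $d$
letters, they constructed NFA with $O(n^3)$ states for both closures, and
Parikh-equivalent NFA with $n^{\mathrm{poly}(d)}$ states and with
$d\cdot n^{O(\log n)}$ states. They left open whether the Parikh image has a
polynomial construction. For NFA the answer is negative: Chistikov and
Vyalyi~\cite{CV} proved that $n^{\Omega(\sqrt{\log n/\log\log n})}$ states are
necessary for some OCA over $O(n^2)$ letters.

\subsection*{Our contribution}

We strengthen the quasi-polynomial construction in two ways, and we determine
the optimal size of NFA for both closures.

\paragraph{Upward and downward closures:}
The downward closure has an NFA with $O(n^2)$ states, which is optimal
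(Theorem~\ref{th:down}). For the upward closure, the cubic bound
of~\cite{Atig} is optimal, even over two letters (Theorem~\ref{th:up}).

\paragraph{Parikh image:}
Our main results are the following.
\begin{itemize}
\item A Parikh-equivalent regular language can be computed in
\emph{polynomial time}, with the alphabet as part of the input. It is the
intersection of the languages of one NFA and $O(\log\min(n,d))$ deterministic
automata (Theorem~\ref{th:inter}). The automata use no auxiliary letters. They
coordinate through the order of the input letters, which the Parikh image
ignores.
\item Every OCA has a Parikh-equivalent \emph{regular expression} of star
height one and size $d\cdot n^{O(\min(d,\log n))}$ (Theorem~\ref{th:re}). For
all $d$, this is optimal up to the constant in the exponent
(Theorem~\ref{th:relower}).
\end{itemize}

Both constructions start from a normal form for derivations
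(Lemma~\ref{l:normal}), which builds on the safe unpumping idea
of~\cite{Atig}. The stack of logarithmic height in Section~\ref{s:inter} also
comes from that paper. Lavado, Pighizzini, and Seki~\cite{LPS} used the order
of letters to record nondeterministic choices, with a separate treatment of
unary words; they showed that NFA over a fixed alphabet have
Parikh-equivalent two-way deterministic automata of polynomial size. Our
bounds on expressions use tools from formula complexity, which we credit where
they appear; see~\cite{CS} for the connection between the two subjects.

\subsection*{Applications}

Running the automata of Theorem~\ref{th:inter} one after another gives a
Parikh-equivalent \emph{two-way} NFA of polynomial size
(Corollary~\ref{c:twoway}). Thus the superpolynomial lower bound of~\cite{CV}
disappears once the input can be read logarithmically many times. To our
knowledge, the best earlier bound for two-way automata was the
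quasi-polynomial one-way bound.

Each of our two constructions also yields a one-way NFA that is polynomial for
fixed $d$ and quasi-polynomial in general, as in~\cite{Atig}. For the first,
take the product of the automata. For the second, use the linear translation
from expressions to NFA.

\section{Preliminaries}

\subsection{One-counter automata}

An OCA is a tuple $\A=(Q,\Sigma,\delta,q_0,F)$ with initial state $q_0\in Q$,
final states $F\subseteq Q$, and transitions
\[
\delta\subseteq Q\times(\Sigma\cup\{\eps\})\times\{-1,0,+1,\zt\}\times Q .
\]
A \emph{configuration} is a pair $(q,c)\in Q\times\N$. A transition
$(p,a,s,q)$ reads $a$. If $s\in\{-1,0,+1\}$, it leads from $(p,c)$ to
$(q,c+s)$ whenever $c+s\ge0$. If $s=\zt$, it is a \emph{zero test} and leads
from $(p,0)$ to $(q,0)$. A \emph{walk} is a sequence of transitions with
matching states, and its \emph{effect} is the sum of its counter updates. A
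\emph{run} is a walk together with a sequence of configurations along which it
can be executed. The language $\Lang(\A)$ consists of the words read along
runs from $(q_0,0)$ to a configuration with a final state.

We write $n=|Q|$ and $d=|\Sigma|$, and we assume $n,d\ge2$ in upper bounds.
Logarithms are binary, and $[i,j]=\{i,\dots,j\}$.

\subsection{Regular abstractions}

Write $u\preceq w$ if $u$ is a subsequence of $w$. For
$\Lang\subseteq\Sigma^*$, let
\[
\Lang\da=\{u\mid u\preceq w\text{ for some }w\in\Lang\},\qquad
\Lang\ua=\{u\in\Sigma^*\mid w\preceq u\text{ for some }w\in\Lang\}.
\]
The vector $\psi(w)\in\N^\Sigma$ counts the occurrences of each letter in $w$.
We apply $\psi$ to languages, runs, and derivation trees through their words.
Two objects with the same image are \emph{Parikh-equivalent}.

The size of an NFA or of a deterministic finite automaton (DFA) is its number
of states. NFA may have $\eps$-transitions. Regular expressions are built from
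$\emptyset$, $\eps$, and letters by union ($+$), concatenation, and star.
Their size is the number of nodes of the syntax tree. An expression has star
height at most one if its stars are not nested.

\subsection{Convention on OCA}

In all constructions we first add a new state $f$. It is entered from the
final states by $\eps$-transitions with update $0$, and it has a decrementing
$\eps$-loop. From then on, $n$ includes $f$, and an \emph{accepting run} is a
run from $(q_0,0)$ to $(f,0)$. This does not change the language.

\section{Upward and downward closures}

\begin{theorem}\label{th:down}
Given an OCA $\A$ with $n$ states, one can compute in polynomial time an NFA
with $O(n^2)$ states for $\Lang(\A)\da$. In the worst case $\Omega(n^2)$
states are necessary, even over one letter.
\end{theorem}

As in~\cite{Atig}, we use cycles to lift a walk high enough that it becomes a
run. The saving comes from storing high counter values only modulo the effect
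of one simple cycle.

Consider the graph of all transitions other than zero tests. Call a state
\emph{rising} (\emph{falling}) if its strongly connected component contains a
cycle of positive (negative) effect. In each component $C$ of rising states,
fix a simple cycle of positive effect $g_C$; the Bellman--Ford algorithm finds
one. Since $g_C\le|C|$, we have $\sum_C g_C\le n$. Put $g(q)=g_C$ for
$q\in C$.

\begin{lemma}\label{l:lift}
Let $c\ge2n$. If $q$ is rising, there is a run from $(q,c)$ to $(q,c+t)$ for
every sufficiently large multiple $t$ of $g(q)$. If $q$ is falling, there is a
$g'\ge1$ such that a run from $(q,c+t)$ to $(q,c)$ exists for every
sufficiently large multiple $t$ of $g'$.
\end{lemma}

\begin{proof}
Let $q$ be rising, and let $\gamma$ be the fixed cycle, of effect $g=g(q)$.
Take walks $\alpha$ from $q$ to the start of $\gamma$ and $\beta$ back, each
shorter than $n$. The closed walk $\alpha\gamma^j\beta(\alpha\beta)^{g-1}$ has
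effect $g\cdot(j+\eff(\alpha\beta))$. Started from $c$, the counter stays at
least $c-2n$ along $\alpha\gamma^j$. For large $j$ it also stays non-negative
afterwards. The second statement follows by reversing all transitions and
negating their updates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:down}]
We construct an NFA $\B$ with
$\Lang(\A)\subseteq\Lang(\B)\subseteq\Lang(\A)\da$. Adding an
$\eps$-transition parallel to each transition of $\B$ then gives the closure.

The \emph{low} states of $\B$ are the configurations $(q,c)$ with $c\le3n$. On
these, $\B$ simulates $\A$ exactly, starting in $(q_0,0)$ and accepting in
$(f,0)$. The \emph{high} states are the triples $(q,r,g)$, where $g$ is one of
the numbers $g_C$ and $r\in\Z/g\Z$. On these, $\B$ simulates all transitions
except zero tests, modulo $g$. For $c\in[2n,3n]$ there are $\eps$-transitions
\[
(q,c)\to(q,c\bmod g(q),g(q))\ \text{ if $q$ is rising},\qquad
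(q,c\bmod g,g)\to(q,c)\ \text{ if $q$ is falling}.
\]
In total there are at most $n(3n+1)+n^2$ states.

Take an accepting run of $\A$ and a maximal factor on which the counter is at
least $2n$. It starts and ends at $2n$ and has no zero tests. Suppose that it
reaches $3n$. Two of its first visits to the values $2n,\dots,3n$ have the
same state, which is therefore rising. Likewise, two of its last visits to
these values have the same state, which is falling. So $\B$ can enter the high
states at such a first visit and leave them at such a last visit. Outside
these stretches the counter is at most $3n$. Hence
$\Lang(\A)\subseteq\Lang(\B)$.

Conversely, suppose that $\B$ goes from $(q,c)$ to $(q',c')$ through high
states with modulus $g=g(q)$. It follows a walk $\eta$ without zero tests such
that $c+\eff(\eta)\equiv c'\pmod g$. Take $g'$ for $(q',c')$ from
Lemma~\ref{l:lift}, and let $t'$ be a large multiple of $gg'$. Then
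$t=c'+t'-c-\eff(\eta)$ is a large multiple of $g$, and $\A$ has a run
\[
(q,c)\longrightarrow(q,c+t)\stackrel{\eta}{\longrightarrow}
(q',c'+t')\longrightarrow(q',c').
\]
Replacing every high stretch in this way shows
$\Lang(\B)\subseteq\Lang(\A)\da$.

For the lower bound, an OCA with $O(k)$ states accepts $\{a^{k^2}\}$: it sets
the counter to $k$, reads $a^k$ per decrement, and ends with a zero test. The
downward closure is finite and contains a word of length $k^2$, so every NFA
for it has more than $k^2$ states.
\end{proof}

For the upward closure there is no such saving.

\begin{theorem}\label{th:up}
For every $k\ge1$ there is an OCA $\A$ with $O(k)$ states over two letters
such that every NFA for $\Lang(\A)\ua$ has at least $k^3/2$ states.
\end{theorem}

\begin{proof}
Let $\Lang(\A)$ consist of the words
\[
a^s\#a^{k-s}\#a^i\#a^k\#a^j\#a^t\#a^{k-t}
\quad\text{with } s,t\in[0,k] \text{ and } s+ki=t+(k+1)j .
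\]
The control checks the three lengths that equal $k$. The counter rises to the
left side of the equation, falls by the right side, and is tested for zero.
This takes $O(k)$ states.

We use a fooling set~\cite{Birget}. For $0\le c<k(k+1)/2$, write
$c=s+ki=t+(k+1)j$ with $0\le s<k$ and $0\le t\le k$. For $e\in[0,k]$, put
\[
x_{c,e}=a^s\#a^{k-s}\#a^i\#a^e,\qquad
y_{c,e}=a^{k-e}\#a^j\#a^t\#a^{k-t}.
\]
An NFA for $\Lang(\A)\ua$ accepts each word $x_{c,e}y_{c,e}$. Fix an accepting
path for it, and the state reached after $x_{c,e}$. If $(c,e)$ and $(c',e')$
give the same state, then both $x_{c,e}y_{c',e'}$ and $x_{c',e'}y_{c,e}$ have
a subsequence in $\Lang(\A)$.

All these words contain six letters $\#$, so the embeddings respect the
blocks. A subsequence of $x_{c,e}y_{c',e'}$ in $\Lang(\A)$ must keep the first
two and the last two blocks whole. It follows that $e\ge e'$, and that some
$c_1\in[0,\min(c,c')]$ satisfies
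\[
c_1\equiv c\pmod k,\qquad c_1\equiv c'\pmod{k+1}.
\]
Symmetrically, $e'\ge e$, and there is a $c_2$ with the roles of $c$ and $c'$
exchanged. Then $c_1+c_2\equiv c+c'$ modulo $k(k+1)$, while
\[
0\le c_1+c_2\le2\min(c,c')\le c+c'<k(k+1).
\]
Hence $c=c'$ and $e=e'$. So the NFA has at least $k(k+1)^2/2$ states.
\end{proof}

\section{Parikh image: A normal form}\label{s:normal}

In this section we write every vector of $\psi(\Lang(\A))$ as the image of one
small derivation tree plus images of small contexts that can be inserted into
it.

\subsection{Runs and derivation trees}

\begin{definition}[types and frames]
A \emph{type} is a triple $X=(p,q,\tau)$ in
$\Types=Q\times Q\times\{0,+\}$. An \emph{$X$-run} is a run from $(p,0)$ to
$(q,0)$ that has no zero tests if $\tau=+$. Let $\Box_X$ be a formal
transition from $p$ to $q$ that reads $\eps$; it is a zero test if $\tau=0$
and has update $0$ otherwise. An \emph{$(X,Y)$-frame} is an $X$-run of the
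form $\alpha\,\Box_Y\,\beta$, where $\alpha$ and $\beta$ consist of
transitions of $\A$.
\end{definition}

The accepting runs are the $S$-runs for $S=(q_0,f,0)$. We use the grammar with
nonterminals $\Types$, start symbol $S$, and productions
\begin{align}
(p,p,\tau)&\to\eps,\tag{G1}\\
(p,q,\tau)&\to(p,r,\tau)\,(r,q,\tau),\tag{G2}\\
(p,q,\tau)&\to a &&\text{if }(p,a,0,q)\in\delta,\text{ or }
   \tau=0\text{ and }(p,a,\zt,q)\in\delta,\tag{G3}\\
(p,q,\tau)&\to a\,(p',q',+)\,b
   &&\text{if }(p,a,+1,p'),\,(q',b,-1,q)\in\delta,\tag{G4}\\
(p,q,0)&\to(p,q,+).\tag{G5}
\end{align}
An \emph{$X$-tree} is a complete derivation tree with root $X$. An
\emph{$(X,Y)$-context} is a derivation tree with root $X$ and exactly one
unexpanded leaf, the \emph{hole}, labelled $Y$. The \emph{size} of either is
the number of productions applied, and its \emph{yield} is its word of
terminals. An $(X,X)$-context can be \emph{inserted} at any node labelled $X$.
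Under insertion, sizes and Parikh images add up, and no label disappears.

\begin{definition}[arches and sites]
In a run that starts and ends with counter $0$, match each increment from $c$
to $c+1$ with the next decrement from $c+1$ to $c$. Such a pair is an
\emph{arch}, and the factor strictly between its two transitions is its
\emph{interior}. If the interior leads from $p$ to $q$, the arch has type
$(p,q,+)$. The \emph{sites} of an accepting run are the types of its arches,
the types $(r,r,0)$ such that it visits $(r,0)$, and the types $(r,r,+)$ such
that it visits $(r,c)$ for some $c>0$.
\end{definition}

After a shift of the counter, the interior of an arch of type $X$ is an
$X$-run. An arch with one transition in this interior has both there.

\begin{lemma}\label{l:trees}
\textup{(a)} The yield of an $X$-tree, respectively $(X,Y)$-context, of size
$m$ is read along an $X$-run, respectively $(X,Y)$-frame, with counter values
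at most $m$.

\textup{(b)} The word of an $X$-run, respectively $(X,Y)$-frame, of length
$\ell$ is the yield of an $X$-tree, respectively $(X,Y)$-context, of size at
most $4\ell+1$. For an accepting run, every site occurs as a label in this
tree.
\end{lemma}

\begin{proof}
Part (a) follows by induction; each increment comes from its own application
of (G4). For (b), cut the run at all visits to counter $0$, obtaining $e$
pieces. Each piece is a single transition or an arch with its interior. Use
(G3) or (G4) for each piece and (G1) at each of the $e+1$ cut points, and join
the results by $2e$ applications of (G2). Treat interiors recursively. A piece
$\Box_Y$ becomes the hole, preceded by (G5) if necessary. If the interiors
have lengths $\ell_1,\dots,\ell_u$, then $\ell=e+u+\sum\ell_i$, and the size
is at most $4e+1+\sum(4\ell_i+1)\le4\ell+1$. The sites appear in the
applications of (G1) and (G4).
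\end{proof}

In particular, the grammar generates $\Lang(\A)$.

\subsection{Unpumping}

The next lemma is a variant of the safe unpumping lemma of~\cite{Atig}. Here
the removed parts are attached to nonterminals, which both of our
constructions need. Put
\[
\mu=4n^2,\qquad H=(\mu+1)n^2+1,\qquad L=(\mu+1)nH .
\]
A \emph{pump} of an accepting run $\pi$ is an $(X,X)$-frame of length at most
$L$, where $X$ is a site of $\pi$. We say that $\pi$ \emph{generates} $v$ if
$v-\psi(\pi)$ is a sum, possibly empty, of Parikh images of pumps of $\pi$.

\begin{lemma}[unpumping]\label{l:unpump}
Every $v\in\psi(\Lang(\A))$ is generated by an accepting run of length at
most~$L$.
\end{lemma}

\begin{proof}
Let $\pi$ be a shortest accepting run that generates $v$. For each site of
$\pi$, \emph{mark} a witness: the two transitions of an arch, or one
transition incident to a suitable configuration. At most $\mu$ transitions are
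marked. By minimality, there is no shorter accepting run that has all the
sites of $\pi$ and whose Parikh image is $\psi(\pi)$ minus that of a pump of
$\pi$.

\smallskip\noindent
\emph{Claim 1. A factor without marked transitions that visits at most $H$
counter values is shorter than $nH$.}

Otherwise it contains a non-empty factor $\gamma$ of length at most $nH$ from
a configuration to itself. Delete $\gamma$. All remaining transitions keep
their configurations, so all witnesses survive. Rotate $\gamma$ so that it
starts at a configuration $(r,c)$ with least counter value. Let $X=(r,r,0)$ if
$c=0$, and $X=(r,r,+)$ otherwise. Then $X$ is a site of $\pi$. The rotated
walk, shifted down by $c$ and followed by $\Box_X$, is a pump. This
contradicts minimality.

\smallskip\noindent
\emph{Claim 2. All counter values of $\pi$ are less than $H$.}

Suppose that the largest value is $h\ge H$, and fix a position where it is
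attained. This position lies in the interiors of $h$ nested arches. Let
$\iota_1\subset\dots\subset\iota_H$ be the $H$ innermost of these interiors.
All their counter values lie in $[h-H+1,h]$. Divide the $(\mu+1)n^2$ sets of
transitions $\iota_{j+1}\setminus\iota_j$ into $\mu+1$ groups of $n^2$
consecutive sets. Some group contains no marked transition. Among the $n^2+1$
interiors that delimit its sets, two belong to arches of the same type $X$.
Thus $\iota_j=\alpha\,\iota_i\,\beta$ for some $i<j$, with $\alpha$ and
$\beta$ unmarked. By Claim~1 both are shorter than $nH$, so
$\alpha\,\Box_X\,\beta$ is a pump.

Replace $\iota_j$ by $\iota_i$, shifted down. This gives a shorter accepting
run, in which the counter values of $\iota_i$ are still positive. A marked
arch has both its transitions in $\iota_i$ or both outside $\iota_j$, so it
remains an arch of the same type. Again all witnesses survive, a
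contradiction.

\smallskip
By the two claims, the marked transitions cut $\pi$ into at most $\mu+1$
factors, each shorter than $nH$. Hence $|\pi|\le L$.
\end{proof}

We now reduce the number of sites in use, by a pigeonhole argument in the
style of Eisenbrand and Shmonin~\cite{ES}.

\begin{lemma}[normal form]\label{l:normal}
There is a number $N=n^{O(1)}$ such that every $v\in\psi(\Lang(\A))$ can be
written as
\begin{equation}\label{eq:normal}
v=\psi(t)+\psi(c_1)+\dots+\psi(c_r),\qquad r\ge0,
\end{equation}
where $t$ is an $S$-tree, each $c_i$ is an $(X_i,X_i)$-context with $X_i$
occurring in $t$, all of $t,c_1,\dots,c_r$ have size at most $N$, and at most
$2\min(d,n^2)$ of the types $X_i$ are distinct.
\end{lemma}

Conversely, every sum of this form lies in $\psi(\Lang(\A))$, whatever the
sizes, because the contexts can be inserted into $t$.

\begin{proof}
Take $\pi$ from Lemma~\ref{l:unpump}. Lemma~\ref{l:trees}(b) turns $\pi$ and
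its pumps into a tree $t$ and contexts of size at most $4L+1$. If $d\ge n^2$
we are done, as there are only $2n^2$ types. So let $d<n^2$.

Let $Z\subseteq[0,L]^d$ be the set of non-zero Parikh images of pumps of
$\pi$, and fix one context for each $z\in Z$. Among the finitely many
$\lambda\in\N^Z$ with $v=\psi(t)+\sum_z\lambda_z z$, take the
lexicographically largest. Suppose that $\lambda_z\ge g$ for all $z$ in a set
$J\subseteq Z$. Then the sums $\sum_{z\in J}\nu_z z$ with $\nu\in[0,g]^J$ are
pairwise distinct. Indeed, if $\nu\ne\nu'$ gave the same sum, both
$\lambda\pm(\nu-\nu')$ would be solutions, and one of them would be larger
than $\lambda$. Therefore
\[
(g+1)^{|J|}\le(|J|\,gL+1)^d .
\]
For $g=2dL$ and $|J|=2d$ this reads $(g+1)^2\le g^2+1$, which is false. So
fewer than $2d$ coefficients are at least $2dL$. For $g=1$, it shows that the
number $u$ of non-zero coefficients satisfies
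$u\le d\log(uL+1)\le2d\sqrt{uL}$, so $u\le4d^2L$.

Insert into $t$ all copies of the contexts with $\lambda_z<2dL$. There are at
most $8d^3L^2$ of them. The lemma follows with $N=(4L+1)(1+8n^6L^2)$.
\end{proof}

\section{Parikh image: Intersections of automata}\label{s:inter}

\begin{theorem}\label{th:inter}
Given an OCA $\A$ with $n$ states over an alphabet $\Sigma$ of $d$ letters,
one can compute, in time polynomial in $n$ and $d$, an NFA $\B_0$ and DFA
$\B_1,\dots,\B_k$ over $\Sigma$ such that $k=O(\log\min(n,d))$ and
\[
\psi\bigl(\Lang(\B_0)\cap\Lang(\B_1)\cap\dots\cap\Lang(\B_k)\bigr)
=\psi(\Lang(\A)).
\]
\end{theorem}

The proof has two steps. First, an NFA traverses a derivation tree and
announces the operations on a stack of height $k$ by auxiliary letters. Each
stack cell is then checked by its own DFA. Second, we encode the auxiliary
letters in the order of the original ones. This encoding needs two letters
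that occur often, so we also show that vectors without two such letters need
no stack at all.

We use $N$ from Lemma~\ref{l:normal} and put
\begin{gather*}
s=2\min(d,n^2),\qquad k=\lceil\log s\rceil,\qquad
\Gamma=[1,k]\times\Types,\\
M=2s(|\Gamma|+1),\qquad N'=N(1+dM+2N).
\end{gather*}

\subsection{A construction with auxiliary letters}

Let $F_{X,Y}$ be the set of words read along $(X,Y)$-frames with counter
values at most $N'$. It has an NFA with $O(nN')$ states, which stores the
configuration and whether $\Box_Y$ has been used. By Lemma~\ref{l:trees},
every word of $F_{X,Y}$ is the yield of an $(X,Y)$-context, and $F_{X,Y}$
contains the yields of all such contexts of size at most $N'$.

Call a type \emph{closed} if it has the form $(p,p,\tau)$. We define an NFA
$\C$ over $\Sigma\cup\Gamma$, writing $\langle h,Z\rangle$ for letters of
$\Gamma$. Its main states are the pairs $(X,h)\in\Types\times[0,k]$. It starts
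in $(S,0)$ and accepts in $(X,0)$ for closed $X$. It has three kinds of moves:
\begin{itemize}
\item \emph{frame:} from $(X,h)$ to $(Y,h)$, reading a word of $F_{X,Y}$
through a copy of its NFA;
\item \emph{push:} from $(X,h-1)$ to $(Y,h)$, reading $\langle h,Z\rangle$, if
$X\to YZ$ or $X\to ZY$ is a production;
\item \emph{pop:} from $(X,h)$ to $(Z,h-1)$, reading $\langle h,Z\rangle$, if
$X$ is closed.
\end{itemize}
A word is \emph{$h$-consistent} if its letters of the form
$\langle h,\cdot\rangle$, in order, form a sequence
$\gamma_1\gamma_1\gamma_2\gamma_2\cdots\gamma_j\gamma_j$ with $j\ge0$. A DFA
with $O(n^2)$ states checks this. Let $K$ be the set of words of $\Lang(\C)$
that are $h$-consistent for all $h\in[1,k]$. Write $w|_\Sigma$ and $w|_\Gamma$
for the projections of $w$.

\begin{lemma}\label{l:aux}
\textup{(a)} If $w\in K$, then $\psi(w|_\Sigma)\in\psi(\Lang(\A))$.

\textup{(b)} Every $v\in\psi(\Lang(\A))$ equals $\psi(w|_\Sigma)$ for some
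$w\in K$ with at most $2s$ letters from $\Gamma$.

\textup{(c)} If moreover at most one coordinate of $v$ is $M$ or larger, then
$w$ can be chosen in $\Sigma^*$.
\end{lemma}

\begin{proof}
(a) On an accepting path of $\C$, pushes to height $h$ and pops from height
$h$ alternate, starting with a push. By $h$-consistency, each pop returns the
type stored by the matching push. So the path operates a stack of types. At
each main state $(X,h)$, the symbol $S$ derives a permutation of the word made
of the letters of $\Sigma$ read so far, $X$, and the stack contents; each kind
of move preserves this. At the end the stack is empty and $X\to\eps$.

(b) Write $v$ as in~\eqref{eq:normal}. We only use that $t$ and the $c_i$ have
size at most $N'$. Select one node of $t$ for each distinct $X_i$, or the root
if $r=0$. At most $s$ nodes are selected.

Consider a subtree with root label $X=(p,q,\tau)$ and $j\ge1$ selected nodes,
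and let $0\le h\le k-\log j$. We claim that $\C$ has a path from $(X,h)$ to
some $(Y,h)$, with $Y$ closed, such that:
\begin{itemize}
\item its letters from $\Sigma$ form a permutation of the yield of the
subtree;
\item it has at most $j-1$ pushes, never goes below height $h$, and each pop
reads the same letter as the matching push;
\item it visits a main state with the label of each selected node of the
subtree.
\end{itemize}
We argue by induction on the subtree. If no node strictly below its root is
selected, its yield is read along an $X$-run with counter values at most $N'$.
Appending $\Box_Y$ with $Y=(q,q,\tau)$ shows that one frame move suffices. If
exactly one child has selected nodes in its subtree, replace this child by a
hole, make the frame move for the resulting context, and continue with the
child. If two children have selected nodes, say $j_1\le j_2$ of them, push the
label of the child with $j_2$, traverse the other child, pop, and traverse the
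remaining one. Since $j_1\le j/2$, we have $h+1\le k-\log j_1$. The number of
pushes is at most $1+(j_1-1)+(j_2-1)\le j-1$. This proves the claim.

Apply the claim to $t$ with $h=0$. Then add the yield of each $c_i$ as a frame
move from a visited state $(X_i,h')$ to itself. The resulting word is as
required.

(c) Suppose that every letter other than $a$ occurs fewer than $M$ times in
$v$. Start from~\eqref{eq:normal} and discard contexts with empty yield. Fewer
than $dM$ of the contexts contain a letter other than $a$; insert these into
$t$. If any contexts remain, fix one, $c$, with yield $a^g$, where
$1\le g\le2N$. Among any $g$ of the other contexts, some non-empty subfamily
has total yield length divisible by $g$. Replace it by the appropriate number
of copies of $c$. Repeat until fewer than $g$ contexts other than copies of
$c$ remain, and insert those into $t$ as well.

The tree now has size at most $N'$, and all remaining contexts are copies of
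$c$. So the argument for (b) selects one node and makes no push.
\end{proof}

\subsection{Removing the auxiliary letters}

\begin{proof}[Proof of Theorem~\ref{th:inter}]
Fix a linear order on $\Sigma$, and number the letters of $\Gamma$ as
$\gamma_1,\dots,\gamma_{|\Gamma|}$. Cut a word $u\in\Sigma^*$ into consecutive
pairs of letters, ignoring the last letter if $|u|$ is odd. A pair $xy$ is
\emph{descending} if $x>y$. To obtain $\dec(u)\in\Gamma^*$, replace each
maximal sequence of $i\ge1$ descending pairs by $\gamma_i$, and erase all
other pairs. If some $i$ exceeds $|\Gamma|$, then $\dec(u)$ is undefined.

For $h\in[1,k]$, let $\B_h$ accept $u$ if and only if $\dec(u)$ is defined and
$h$-consistent. This is a DFA with $O(d\,|\Gamma|\,n^2)$ states.

We describe $\B_0$ by the way it produces its words. It guesses two letters
$a<b$ and simulates $\C$. It keeps a buffer for one letter, initially empty,
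and two balances $e_a,e_b\in[-M,M]$, initially $0$.
\begin{itemize}
\item When $\C$ reads $x\in\Sigma$, then $\B_0$ puts $x$ into the buffer if
the buffer is empty. Otherwise it produces $x$ and the buffered letter in
non-decreasing order and empties the buffer. If $x\in\{a,b\}$, it may instead
\emph{skip} $x$ and subtract $1$ from $e_x$.
\item When $\C$ reads $\gamma_i$, then $\B_0$ produces $(ba)^iab$ and adds
$i+1$ to both balances. The buffer is unchanged.
\item When $\C$ is in a final state and $e_a=e_b=0$, then $\B_0$ may produce
the contents of the buffer and accept.
\end{itemize}
All these automata can be built in time polynomial in $n$ and $d$.

Suppose that $\B_0$ accepts $u$ while simulating $\C$ on $w$. The balances end
at $0$, so $\psi(u)=\psi(w|_\Sigma)$. Except in the last step, letters are
produced in pairs. The only descending pairs are those in the blocks
$(ba)^iab$, and each block ends with a pair that is not descending. Hence
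$\dec(u)=w|_\Gamma$. It follows that $\B_1,\dots,\B_k$ all accept $u$ if and
only if $w\in K$. By Lemma~\ref{l:aux}(a), the Parikh image of the
intersection is contained in $\psi(\Lang(\A))$.

Conversely, let $v\in\psi(\Lang(\A))$. Suppose that two letters $a<b$ each
occur at least $M$ times in $v$, and take $w$ from Lemma~\ref{l:aux}(b). Its
auxiliary letters add some $e\le2s(|\Gamma|+1)=M$ to each balance. So $\B_0$
can simulate $\C$ on $w$, skipping exactly $e$ occurrences of each of $a$ and
$b$; the balances stay in $[-M,M]$ and end at $0$. If there are no two such
letters, take $w$ from Lemma~\ref{l:aux}(c) and skip nothing. In both cases
the word produced lies in the intersection and has Parikh image $v$.
\end{proof}

A \emph{two-way} NFA can move its head in both directions on an input enclosed
in endmarkers.

\begin{corollary}\label{c:twoway}
Given an OCA, one can compute in polynomial time a Parikh-equivalent two-way
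NFA. It reverses its head only at the endmarkers, and only $O(\log\min(n,d))$
times.
\end{corollary}

\begin{proof}
Run $\B_0,\dots,\B_k$ in turn, returning to the left endmarker after each.
\end{proof}

With components of polynomial size, the number of automata in
Theorem~\ref{th:inter} cannot be constant. The product construction and the
lower bound of~\cite{CV} give $k=\Omega(\sqrt{\log n/\log\log n})$ for some
OCA over $O(n^2)$ letters; we do not prove a matching lower bound on $k$ here.
Also, $\B_0$ cannot be made deterministic. The product would then be a DFA of
quasi-polynomial size, whereas determinizing unary NFA can require
$e^{\Omega(\sqrt{n\log n})}$ states~\cite{Chrobak}.

\section{Parikh image: Regular expressions}

In this section we prove the following two matching bounds.

\begin{theorem}\label{th:re}
Every OCA with $n$ states over $d$ letters has a Parikh-equivalent regular
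expression of star height at most one and size $d\cdot n^{O(\min(d,\log n))}$.
It can be computed in time polynomial in this bound.
\end{theorem}

\begin{theorem}\label{th:relower}
There are constants $c>0$ and $n_0$ such that, for all $n\ge n_0$ and $d\ge1$,
some acyclic NFA with at most $n$ states over $d$ letters has no
Parikh-equivalent regular expression of size less than
$d\cdot n^{c\min(d,\log n)}$.
\end{theorem}

\subsection{Constructing the expression}

We balance derivation trees by the classical method of Hyafil~\cite{Hyafil}
and Ruzzo~\cite{Ruzzo}. The normal form makes the method applicable, since it
leaves only trees and contexts of polynomial size.

The \emph{shape} of a production is the tuple $\sigma=(Z;Z_1,\dots,Z_r)$ of
its left side and the nonterminals on its right side. Here $r\le2$, and there
are $O(n^4)$ shapes. Suppose that an expression $\kappa(\sigma)$ of size at
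most $m$ is given for each shape. The \emph{value} of a tree or context is the
Parikh image of the concatenation of $\kappa(\sigma)$ over all productions
applied in it.

\begin{lemma}[balancing]\label{l:balance}
For all $j\ge0$ and all types $X,Y$ there are expressions $T_j[X]$ and
$C_j[X,Y]$ of size $m\cdot n^{O(j)}$, built from $\emptyset$, $\eps$, and the
$\kappa(\sigma)$ by union and concatenation, with the following property. The
Parikh image of $T_j[X]$ is the union of the values of a set of $X$-trees that
includes all those of size less than $2^j$. The same holds for $C_j[X,Y]$ and
$(X,Y)$-contexts.
\end{lemma}

\begin{proof}
Let $T_0[X]=\emptyset$. Let $C_0[X,Y]$ be $\eps$ if $X=Y$ and $\emptyset$
otherwise. With $\sigma=(Z;Z_1,\dots,Z_r)$ ranging over all shapes, put
\begin{align*}
T_j[X]&=\sum_\sigma C_{j-1}[X,Z]\;\kappa(\sigma)\prod_{i=1}^rT_{j-1}[Z_i],\\
C_j[X,Y]&=C_0[X,Y]+\sum_\sigma\sum_{i=1}^r
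 C_{j-1}[X,Z]\;\kappa(\sigma)\;C_{j-1}[Z_i,Y]\prod_{l\ne i}T_j[Z_l].
\end{align*}
Each term glues trees and contexts along equal labels, so its Parikh image is
a union of values of $X$-trees, respectively $(X,Y)$-contexts. Passing from
$j-1$ to $j$ multiplies the size bound by $n^{O(1)}$.

In a tree of size $u<2^j$, take a lowest node whose subtree has size more than
$u/2$. The context above this node and the subtrees of its children have size
at most $u/2<2^{j-1}$. So $T_j$ covers the tree. In a context of size $u$ with
$0<u<2^j$, take the lowest such node on the path to the hole. The context
above it and the context at its child on this path have size less than
$2^{j-1}$, and its other subtree, if any, has size less than $2^j$. So $C_j$
covers the context.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:re}]
\emph{Large alphabets: $d>\log n$.}
For each shape $\sigma$, the terminal parts of the productions of shape
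$\sigma$ are described by an expression $e(\sigma)$ of size $O(d)$ without
stars. Indeed, for (G4) the two letters are chosen independently, so a product
of two sums suffices.

Let $J=\lceil\log(N+1)\rceil=O(\log n)$. Apply Lemma~\ref{l:balance} with
$\kappa=e$, and put $P_X=C_J[X,X]$. Apply it again with
\[
\kappa(\sigma)=e(\sigma)\,P_Z^{\,*}\qquad\text{for }\sigma=(Z;Z_1,\dots,Z_r),
\]
and let $E$ be the resulting expression $T_J[S]$. It has star height at most
one and size $d\cdot n^{O(\log n)}$. Every vector in its Parikh image is the
image of an $S$-tree plus images of $(X,X)$-contexts for labels $X$ of that
tree, so it lies in $\psi(\Lang(\A))$. By Lemma~\ref{l:normal}, every vector
of $\psi(\Lang(\A))$ is obtained.

\emph{Small alphabets: $d\le\log n$.}
For $v\in\N^\Sigma$, fix a word $w_v$ with Parikh image $v$. For
$U\subseteq\Types$ with $|U|\le2d$, let $V_U$ be the set of Parikh images of
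$S$-trees of size at most $N$ in which all types of $U$ occur. Let $Z_U$ be
the set of Parikh images of $(X,X)$-contexts of size at most $N$ with
$X\in U$. By Lemma~\ref{l:normal}, the expression
\[
\sum_{|U|\le2d}\Bigl(\sum_{v\in V_U}w_v\Bigr)\Bigl(\sum_{z\in Z_U}w_z\Bigr)^{*}
\]
is Parikh-equivalent to $\A$. There are $n^{O(d)}$ sets $U$, and
$V_U,Z_U\subseteq[0,2N]^d$, so the size is $n^{O(d)}$. To compute $V_U$,
tabulate, by increasing size, which combinations of root label, Parikh image,
and occurring subset of $U$ are realized by trees. Contexts are treated in the
same way. This takes time $n^{O(d)}$.
\end{proof}

\subsection{Lower bound}

We project the Parikh image to the plane and count the pieces of a lower
envelope. That this bounds the size of formulas is the shadow argument of
Hrube\v s and Yehudayoff~\cite{HY}. We include the version that we need.

Give each letter $a$ two weights $\xi(a),\eta(a)\ge0$, and extend them
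additively to words. For a finite non-empty language $\Lang$, put
\[
\Phi_\Lang(\lambda)=\min_{w\in\Lang}\bigl(\eta(w)-\lambda\,\xi(w)\bigr),
\qquad\lambda\in\mathbb R .
\]
This function is concave, non-increasing, and piecewise linear, and it depends
only on $\psi(\Lang)$. Let $\nu(\Lang)$ be the number of its non-zero slopes.

\begin{lemma}\label{l:shadow}
Every expression Parikh-equivalent to $\Lang$ has at least $\nu(\Lang)$
occurrences of letters.
\end{lemma}

\begin{proof}
Eliminate the subexpressions that denote $\emptyset$. All remaining
subexpressions denote finite non-empty languages, so the starred ones denote
$\{\eps\}$. We have $\nu(\{\eps\})=0$ and $\nu(\{a\})\le1$. It remains to see
that $\nu$ is subadditive. Union takes the minimum of two functions, which
creates no new slope. Concatenation takes their sum. Now $\nu$ equals the
number of breakpoints, plus $1$ if the leftmost slope is non-zero, and both
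terms are subadditive under sums.
\end{proof}

The automaton below follows the pattern of the parametric shortest path
constructions of Carstensen~\cite{Carstensen} and of Mulmuley and
Shah~\cite{MS}; see also~\cite{GR}. Each digit position of the weights costs
us a letter, so we need explicit control of their magnitude and give a full
proof.

\begin{lemma}\label{l:hard}
Let $m\ge1$ and $W\ge3^m$ be integers. There are an acyclic NFA with at most
$100W^7$ states over $4m$ letters, and weights on these letters, such that its
language $\Lang$ satisfies $\nu(\Lang)\ge W^m-1$.
\end{lemma}

\begin{proof}
The parameter $\lambda$ will have $m$ digits. A path guesses these digits
repeatedly, and we arrange that the path with all guesses correct is the
unique minimizer.

\smallskip\noindent\emph{The sequence of guesses.}
Put $B=24W^2$ and $D_k=B^{2(m-k)}$ for $k\in[1,m]$. A \emph{step} is a pair
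$(k,A)\in[1,m]\times\Z$. Define sequences of steps by $R(1,A)=(1,A)$ and
\begin{multline*}
R(k,A)=R(k-1,D_kB)\,R(k-2,D_kB^2)\cdots R(1,D_kB^{k-1})\cdot(k,A)\\
\cdot R(1,-D_kB^{k-1})\cdots R(k-2,-D_kB^2)\,R(k-1,-D_kB).
\end{multline*}
The sequence $R(k,A)$ has length $3^{k-1}$. Write
$R(m,0)=(k_1,A_1)\cdots(k_T,A_T)$, so that $T\le W$.

Fix $x\in[0,W-1]^m$. The \emph{load} of a sequence is the sum of $Ax_k$ over
its steps $(k,A)$. By induction, $R(k,A)$ has load $Ax_k$. We claim that every
occurrence of $R(k,A)$ in the recursive expansion of $R(m,0)$ satisfies
\begin{equation}\label{eq:load}
|A|\,W^2\le D_k/8\qquad\text{and}\qquad|G|\le D_k/8,
\end{equation}
where $G$ is the load of the prefix of $R(m,0)$ before this occurrence. This
is clear for $R(m,0)$. Assume it for an occurrence of $R(k,A)$, and consider
one of its parts $R(j,\pm D_kB^{k-j})$ with $j<k$. We have
$D_kB^{k-j}\le D_j/B$, which gives the first inequality. The load before this
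part has absolute value at most
\[
|G|+|A|W+WD_k\sum_{l=j}^{k-1}B^{k-l}\le3WD_kB^{k-j}\le3WD_j/B\le D_j/8 .
\]
This proves~\eqref{eq:load}. Step $i$ is the middle step of an occurrence of
$R(k_i,A_i)$. Hence, with $k=k_i$, the load $G_i$ of the first $i-1$ steps
satisfies
\begin{equation}\label{eq:field}
\Bigl|G_i-D_k\sum_{j<k}B^{k-j}x_j\Bigr|\le D_k/8 .
\end{equation}

\smallskip\noindent\emph{The envelope.}
For $y\in[0,W-1]^T$, put
\[
\xi(y)=\sum_i2D_{k_i}B^{k_i}y_i,\qquad
\eta(y)=\sum_i\Bigl(D_{k_i}y_i^2+2A_iy_i\sum_{l>i}y_l\Bigr).
\]
Let $\lambda=\sum_jx_jB^{-j}$ and $y^*_i=x_{k_i}$. With $e=y-y^*$, the
identity $y_iy_l-y_i^*y_l^*=e_iy_l+y_i^*e_l$ gives
\[
\bigl(\eta(y)-\lambda\xi(y)\bigr)-\bigl(\eta(y^*)-\lambda\xi(y^*)\bigr)
=\sum_i\bigl(D_{k_i}e_i^2+2e_i\rho_i\bigr),
\]
where, again with $k=k_i$,
\begin{align*}
\rho_i&=D_kx_k+G_i-D_kB^k\lambda+A_i\sum_{l>i}y_l\\
&=\Bigl(G_i-D_k\sum_{j<k}B^{k-j}x_j\Bigr)-D_k\sum_{j>k}B^{k-j}x_j
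 +A_i\sum_{l>i}y_l .
\end{align*}
Each of the last three terms has absolute value at most $D_k/8$. This follows
from~\eqref{eq:field}, from $(W-1)/(B-1)\le1/8$, and from~\eqref{eq:load} with
$\sum_ly_l\le W^2$, respectively. So $|\rho_i|<D_k/2$, and every summand with
$e_i\ne0$ is positive. Thus $y^*$ is the unique minimizer at $\lambda$.

Every $k\in[1,m]$ occurs among the $k_i$, so different $x$ give different
$y^*$. Therefore the function $\min_y(\eta(y)-\lambda\xi(y))$ has at least
$W^m$ linear pieces, and at least $W^m-1$ non-zero slopes.

\smallskip\noindent\emph{The automaton.}
The NFA chooses $y_T,\dots,y_1$ in this order and remembers the sum of its
choices. Its main states are the pairs $(i,r)$ reachable from the initial
state $(T,0)$, and those with $i=0$ are final. For $i\ge1$ and $u\in[0,W-1]$
there is an edge from $(i,r)$ to $(i-1,r+u)$ that carries the two numbers
\[
2D_{k_i}B^{k_i}u\qquad\text{and}\qquad D_{k_i}u^2+2A_iur+B^{2m-1}.
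\]
We have $r<W^2$, so~\eqref{eq:load} gives
$|D_{k_i}u^2+2A_iur|\le2W^2D_1<B^{2m-1}$. Hence both numbers lie in
$[0,B^{2m}-1]$. Let $\alpha_j$ and $\beta_j$, for $0\le j<2m$, be their digits
in base $B$. Replace the edge by a path that reads
$\prod_ja_j^{\alpha_j}b_j^{\beta_j}$. Give $a_j$ the weights $(B^j,0)$ and
$b_j$ the weights $(0,B^j)$.

The word for $y$ has weights $\xi(y)$ and $\eta(y)+TB^{2m-1}$, and the
constant does not affect slopes. There are at most $W^4$ edges, each replaced
by a path of length less than $4mB$. So there are at most
$1+4mBW^4\le100W^7$ states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:relower}]
For $d<4$, take the language $\{a^{n-1}\}$, for which every expression has at
least $n-1$ occurrences of $a$. For $d\ge4$ and large $n$, put
\[
W=\lfloor(n/100)^{1/7}\rfloor,\qquad
m=\min(\lfloor d/4\rfloor,\lfloor\log_3W\rfloor),
\]
and take the NFA of Lemma~\ref{l:hard}. Make $\lfloor d/(4m)\rfloor$ disjoint
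copies of its alphabet, and let each transition read any copy of its letter.

Let $E$ be a Parikh-equivalent expression. Replacing all letters outside one
copy by $\emptyset$ gives an expression that is Parikh-equivalent to the
original language over that copy. By Lemmas~\ref{l:shadow} and~\ref{l:hard},
$E$ has at least $W^m-1$ occurrences of letters from each copy. For large $n$,
its size is therefore at least
\[
\frac{d}{8m}\,(W^m-1)\ge d\cdot W^{m/2}=d\cdot n^{\Omega(\min(d,\log n))}.
\qedhere
\]
\end{proof}

\end{document}
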